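\documentclass{amsart}

\usepackage{amssymb, amsthm, mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Order}{\mathcal{O}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\isomto}{\overset{\sim}{\to}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Affine}{\mathbb{A}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\RPS}{\mathrm{RPS}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sheafhom}{\mathscr{H}\mkern-5mu\mathit{om}}
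\DeclareMathOperator{\sheafext}{\mathscr{E}\mkern-3mu\mathit{xt}}

\title[Duality for $p$-primary nearby cycles]
{A short proof of the Kato--Suzuki duality for $p$-primary nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato and Suzuki proved a duality for the $p$-primary \'etale nearby cycles
of a smooth scheme over a henselian discrete valuation ring of mixed characteristic $(0,p)$
whose residue field has a finite $p$-base.
We give a simpler proof of their theorem in the same generality.
It computes the duality morphism by evaluating extension classes at points,
and uses neither Zariski nearby cycles nor motivic cohomology.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Kato's duality theory \cite{Kat86}, which grew out of Milne's \cite{Mil76},
studies $p$-primary \'etale sheaves in characteristic $p$ by testing them on
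\emph{relatively perfect} schemes, those whose relative Frobenius is invertible.
Kato and Suzuki \cite{KS19} carried this theory over to nearby cycles in mixed characteristic.
The purpose of this paper is to give a simpler proof of their theorem.

The setting is as follows.
Throughout, $K$ is a henselian discrete valuation field of characteristic $0$,
whose residue field $k$ has characteristic $p>0$ and satisfies $[k:k^{p}]=p^{r_{0}}<\infty$.
We fix a smooth $\Order_{K}$-scheme $X$ of relative dimension $r-r_{0}$,
with generic fiber $U$ and special fiber $Y$.
Three categories of schemes are given the \'etale topology.
The first, $Y_{\RPS}$, consists of the \emph{relatively perfectly smooth} $Y$-schemes,
which are Zariski locally relative perfections of smooth $Y$-schemes.
The second, $X_{\RPS}$, consists of the $\Order_{K}$-flat $X$-schemes with special fiber in $Y_{\RPS}$.
The third, $U_{\Et}$, consists of all $U$-schemes.
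Passing to the two fibers gives
\[
	U_{\Et}\overset{j}{\to}X_{\RPS}\overset{i}{\gets}Y_{\RPS},
	\qquad R\Psi=i^{\ast}Rj_{\ast}.
\]
Put $\Lambda_{n}=\Z/p^{n}\Z$ and $\nu_{n}(q)=W_{n}\Omega^{q}_{\log}$.
We drop the index $n$ when it is $1$.

\begin{Thm}[Kato--Suzuki] \label{thm: intro}
Let $n\ge1$, and let $s,t$ be integers with sum $r+1$.
The cup product and a canonical trace morphism induce an isomorphism
\[
	R\Psi\Lambda_{n}(s)[s]\isomto
	R\sheafhom_{\Lambda_{n}}\bigl(R\Psi\Lambda_{n}(t)[t],\nu_{n}(r)\bigr)
\]
in the derived category of sheaves of $\Lambda_{n}$-modules on $Y_{\RPS}$.
\end{Thm}

We prove the more precise form \cite[Theorem 3.4]{KS19}, which is Theorem \ref{thm: main} below.
As explained in \cite{KS19}, it contains the $p$-primary part of
Serre's local class field theory \cite{Ser61} in mixed characteristic.

To see where the difficulty lies, let $n=1$ and suppose that $K$ contains the $p$-th roots of unity.
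By Bloch--Kato \cite{BK86}, the sheaf $\cH^{q}=R^{q}\Psi\Lambda(q)$ is an extension of
a sheaf of logarithmic forms by a sheaf $U^{1}\cH^{q}$ built from vector bundles.
The logarithmic parts are dual to each other by \cite{Kat86}.
What has to be shown is that a certain morphism
\[
	\psi\colon U^{1}\cH^{q}\to\sheafext^{1}\bigl(U^{1}\cH^{r+2-q},\nu(r)\bigr)
\]
is invertible.
It cannot be read off from the product of the cohomology sheaves, since $\cH^{r+2}=0$.
Kato and Suzuki compute it by pushing forward to the Zariski topology \cite[\S 7]{KS19}.
This requires a second duality theory on that site,
which rests on the homotopy invariance of higher Chow groups \cite{Blo86}
and the Geisser--Levine theorem \cite{GL00}.
It also requires a second computation of nearby cycles,
over local rings that are not strictly henselian, following \cite[Theorem (6.7)]{BK86}.

We need neither.
A few lines with the Cartier operator show that an extension of a vector bundle by $\nu(r)$
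is determined by its fibers over points, viewed as torsors (Proposition \ref{prop: detection}).
The fiber of $\psi(\alpha)$ over $\beta$ is the trace of $\alpha\cup\beta$.
For symbols, one Steinberg relation shows that this product is a multiple of an Artin--Schreier class,
so its trace is found by linearity, without knowing the group in which the product lies
(Proposition \ref{prop: formula}).
The outcome is that, on each graded piece, $\psi$ is multiplication by a nonzero constant.
The same computation shows that $\psi$ respects the filtrations.
In addition, a universal coefficient sequence replaces
the inductive construction of pairings between modified truncations in \cite[Proposition 6.3]{KS19}.

Three substantial results are quoted, all of which are also used in \cite{KS19}:
Kato's duality in characteristic $p$,
the Bloch--Kato description of \'etale nearby cycles of smooth schemes,
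and the Fujiwara--Gabber theorem.
No result of \cite{KS19} is assumed.
However, the preparatory Propositions \ref{prop: two sites} and \ref{prop: BK},
the description of $R\Psi$ in Section \ref{sec: statement}, and the reduction to $n=1$
follow the ideas of that paper.
The symbol identity we use is the one behind \cite[Lemma (4.1)]{BK86},
and Proposition \ref{prop: formula} is a version for families of
the computation for fields in \cite[Lemma (5.2)]{BK86}.
Sato \cite[\S\S 8--9]{Sat07} gives an explicit formula for a related pairing on semistable families.
The use of twisted logarithmic differentials is in the spirit of
\cite{Hyo88}, \cite{Kat89} and \cite{SS20}.
The degeneration of Kummer coverings to Artin--Schreier coverings is classical; see \cite{SOS89}.
So is the separation of a duality into a $\Hom$ part and an $\Ext^{1}$ part;
see \cite{Mil76} and, for relatively perfect groups, \cite[\S 3]{Suz22}.


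\section{Vector groups on the relatively perfectly smooth site}

We begin with some facts from \cite[\S 1]{Kat86}.
Zariski locally, $Y$ has a $p$-base $t_{1},\dots,t_{r}$, which we always take to consist of units.
It is also a $p$-base of every relatively perfect $Y$-scheme.
The relative perfection $Y'\mapsto Y'^{\RP}$ is right adjoint to
the inclusion of relatively perfect $Y$-schemes into all $Y$-schemes.
If $Y$ and $Y'$ are affine and $Y'$ is smooth over $Y$,
then $Y'^{\RP}$ is the inverse limit of a sequence of affine smooth $Y$-schemes,
namely the iterated Weil restrictions of $Y'$ along Frobenius.
Hence the objects of $Y_{\RPS}$ are reduced and flat over $Y$,
and are stable under products over $Y$.

Write $Y_{\RP}$ for the \'etale site of all relatively perfect $Y$-schemes.
A locally free $\Order_{Y}$-module $V$ of finite rank defines
a sheaf of $\Lambda$-modules $T\mapsto\Gamma(T,V_{T})$ on either site.
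We call such a sheaf a \emph{vector group}.
It is represented by an object of $Y_{\RPS}$,
and the Frobenius pushforward of $V$ defines the same vector group.
Examples are the sheaf $\Omega^{q}$ of absolute differential forms
and its subsheaf $Z^{q}$ of closed forms.

Let $D_{0}(Y_{\RP},\Lambda_{n})$ be the triangulated subcategory generated by the vector groups
in the derived category of $\Lambda_{n}$-modules on $Y_{\RP}$,
and let $D_{0}(Y,\Lambda_{n})$ be its essential image under restriction to $Y_{\RPS}$.
By \cite[(3.1.4), (3.1.5), (4.1.8)]{Kat86}, there are exact sequences
\begin{gather}
	0\to\nu(q)\to Z^{q}\xrightarrow{1-C}\Omega^{q}\to0, \label{eq: Cartier}\\
	0\to\nu_{m}(q)\xrightarrow{p^{n-m}}\nu_{n}(q)\to\nu_{n-m}(q)\to0, \label{eq: nu n}
\end{gather}
where $C$ is the Cartier operator.
In particular $\nu_{n}(q)\in D_{0}(Y_{\RP},\Lambda_{n})$.
A subscript $T$ on $\Hom$ or $\Ext$ will refer to the site localized at $T$.

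\begin{Prop} \label{prop: two sites}
For $F,G\in D_{0}(Y_{\RP},\Lambda_{n})$ and $T\in Y_{\RPS}$,
restriction from $Y_{\RP}$ to $Y_{\RPS}$ preserves the groups $\Ext^{\ast}_{T}(F,G)$.
In particular, it preserves $R\sheafhom_{\Lambda_{n}}(F,G)$,
and $D_{0}(Y,\Lambda_{n})$ is a triangulated subcategory.
\end{Prop}

\begin{proof}
By Yoneda's lemma, every functor from finite $\F_{p}$-vector spaces to $\Lambda_{n}$-modules
is a quotient of a direct sum of functors $W\mapsto\Lambda_{n}[W^{m}]$.
Hence the functor $W\mapsto W$ has a left resolution by such sums.
The resolution extends to all vector spaces by direct limits, and then to sheaves.
Apply it to $F$, which we may take to be a vector group.
On both sites we obtain a spectral sequence converging to $\Ext^{\ast}_{T}(F,G)$
whose $E_{1}$-terms are products of groups $H^{\ast}(F^{m}\times_{Y}T,G)$.
These groups are the same on both sites,
as they are computed on the small \'etale site of $F^{m}\times_{Y}T\in Y_{\RPS}$.
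\end{proof}

We now work on $Y_{\RPS}$, with $\Lambda$-modules unless $\Lambda_{n}$ is indicated.
Since $Z^{r}=\Omega^{r}$, the sequence \eqref{eq: Cartier} gives a morphism
\[
	\delta\colon\Omega^{r}\to\nu(r)[1].
\]
It satisfies $\delta\circ d=\delta\circ(1-C)\circ d=0$.
Kato proves the following on $Y_{\RP}$, and Proposition \ref{prop: two sites} transfers it to $Y_{\RPS}$.

\begin{Thm}[{\cite[Theorem 3.2]{Kat86}}] \label{thm: Kato}
The wedge product induces an isomorphism
$\nu(q)\isomto R\sheafhom(\nu(r-q),\nu(r))$.
For a locally free $\Order_{Y}$-module $V$ of finite rank,
composition with $\delta$ induces an isomorphism
\[
	\sheafhom_{\Order}(V,\Omega^{r})\isomto R\sheafhom(V,\nu(r))[1].
\]
\end{Thm}

Call a sheaf $N$ \emph{split} if it is a finite successive extension of vector groups,
and put $N^{\ast}=\sheafext^{1}(N,\nu(r))$.
By the theorem, $R\sheafhom(N,\nu(r))=N^{\ast}[-1]$.
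Hence $N\mapsto N^{\ast}$ preserves short exact sequences of split sheaves,
and $N^{\ast}(T)=\Hom_{T}(N,\nu(r)[1])$.
Thus $f\in N^{\ast}(T)$ can be evaluated at a point $x\in N(T)$, giving a class
\[
	\langle f,x\rangle\in H^{1}(T,\nu(r)).
\]
This pairing is natural in $N$ and $T$.
The next proposition says that, for vector groups, evaluation at points loses no information.

\begin{Prop} \label{prop: detection}
Let $T\in Y_{\RPS}$ be affine and $\eta\in\Omega^{r}(T)$.
Suppose that $\delta(b\eta)=0$ in $H^{1}(T',\nu(r))$
for every affine $T'\in Y_{\RPS}$ over $T$ and every $b\in\Order(T')$.
Then $\eta=0$.
\end{Prop}

\begin{proof}
Suppose that $\eta\ne0$.
As $T$ is reduced, we may shrink it to a nonempty open $\Spec S$ on which
$\eta$ generates $\Omega^{r}$ and a $p$-base is given.
The form $\epsilon=\dlog t_{1}\wedge\dots\wedge\dlog t_{r}$ is then nonzero, fixed by $C$,
and equal to $h\eta$ for some $h\in S$.

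Take $T'=T\times_{Y}(\Affine^{1}_{Y})^{\RP}$, with $b$ the coordinate.
By hypothesis $b\eta\in(1-C)\Omega^{r}(T')$.
The scheme $\Spec S[z^{1/p^{\infty}}]$ is relatively perfect over $Y$,
so $b\mapsto hz$ defines a $T$-morphism from it to $T'$.
Pulling back, we get
\[
	z\epsilon=(1-C)\sum_{a}z^{a}\xi_{a}
	=\sum_{a}z^{a}(\xi_{a}-C\xi_{pa}),
\]
where $a$ runs over $\Z[1/p]_{\ge0}$ and the forms $\xi_{a}\in\Omega^{r}_{S}$ are almost all zero.
Comparing coefficients gives $\xi_{p}=C\xi_{p^{2}}=C^{2}\xi_{p^{3}}=\dots=0$, so $\xi_{1}=\epsilon$.
It then gives $\xi_{1/p^{m}}=C^{m}\epsilon=\epsilon\ne0$ for all $m\ge0$, a contradiction.
\end{proof}

Let $\omega^{\bullet}$ be the exterior algebra of $\Omega^{1}\oplus\Order\theta$,
where $\theta$ is a formal generator that will play the role of $\dlog$ of a prime element.
Extend $d$ to it by $d\theta=0$.
For $m\in\Z$, put
\[
	d_{m}=d+m\theta\wedge{},\qquad
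	B_{m}^{q}=d_{m}\omega^{q-1},\qquad
	\omega_{\log}^{q}=\nu(q)\oplus\bigl(\nu(q-1)\wedge\theta\bigr).
\]
Note that $d_{m}^{2}=0$.
Define $\res\colon\omega^{r+1}\isomto\Omega^{r}$ by $\eta\wedge\theta\mapsto\eta$.
By Theorem \ref{thm: Kato}, the pairing $\res(\eta\wedge\xi)$ gives identifications
\begin{equation} \label{eq: omega duality}
	\omega_{\log}^{q}=R\sheafhom(\omega_{\log}^{r+1-q},\nu(r)),
	\qquad
	\omega^{q}=(\omega^{r+1-q})^{\ast}.
\end{equation}
Under the second, $\langle\eta,\xi\rangle=\delta\res(\eta\wedge\xi)$.

\begin{Prop} \label{prop: dual of B}
The sheaves $B_{m}^{q}$ are vector groups.
If $q+q'=r+2$ and $p\mid l+m$, then the dual of $d_{m}\colon\omega^{q'-1}\onto B_{m}^{q'}$
identifies $(B_{m}^{q'})^{\ast}$ with the subsheaf $B_{l}^{q}$ of $\omega^{q}$.
\end{Prop}

\begin{proof}
Let $\Order$ act on $\omega^{\bullet}$ through $p$-th powers, so that $d_{m}$ is linear.
A local basis is given by the monomials $t_{1}^{a_{1}}\cdots t_{r}^{a_{r}}$ with $0\le a_{i}<p$
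times wedge products of the $\dlog t_{i}$ and $\theta$.
In this basis the matrix of $d_{m}$ has entries in $\F_{p}$.
So the kernel, image and cokernel of $d_{m}$ are vector groups.

It follows that $\omega^{q'-1}\onto B_{m}^{q'}\into\omega^{q'}$ dualizes to
$\omega^{q-1}\onto(B_{m}^{q'})^{\ast}\into\omega^{q}$.
This composite is $(-1)^{q}d_{l}$, because $\delta\circ\res\circ\,d=0$ and
\[
	d(\eta\wedge\xi)=d_{l}\eta\wedge\xi+(-1)^{q-1}\eta\wedge d_{m}\xi
	\qquad(\eta\in\omega^{q-1},\ \xi\in\omega^{q'-1}). \qedhere
\]
\end{proof}


\section{Statement of the duality} \label{sec: statement}

Choose a prime element $\pi$ of $K$; a bar will denote reduction modulo $\pi$.
Call an object of $Y_{\RPS}$ or $X_{\RPS}$ \emph{small}
if it is affine and maps into an affine open $\Spec A$ of $X$.
Every object is covered by small ones, so sheaves may be described on small objects.

We use Kato's canonical liftings \cite[Lemma 1, Definition 1]{Kat82}.
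A flat relatively perfect $A/\pi A$-algebra has a unique lifting to
a $\pi$-adically complete $\Order_{K}$-flat $A$-algebra,
and homomorphisms between such algebras lift uniquely.
For small $T\in Y_{\RPS}$, let $\hat{T}$ be the spectrum of the lifting of $\Order(T)$,
and $\hat{T}_{K}$ its generic fiber.

If $X'\in X_{\RPS}$ is small, the completion of $\Order(X')$ is the canonical lifting of its reduction.
Hence $\Hom_{X}(\hat{T},X')=\Hom_{Y}(T,X'\times_{X}Y)$,
and so $i^{\ast}F$ is the sheaf associated with $T\mapsto F(\hat{T})$.
Therefore $i^{\ast}$ is exact,
and $R^{q}\Psi F$ is the sheaf associated with $T\mapsto H^{q}(\hat{T}_{K},F)$.
The map from this presheaf to its sheafification factors as
\begin{equation} \label{eq: to hypercohomology}
	H^{q}(\hat{T}_{K},F)=H^{q}(\hat{T},Rj_{\ast}F)
	\xrightarrow{i^{\ast}}H^{q}(T,R\Psi F)\to\Gamma(T,R^{q}\Psi F),
\end{equation}
and these maps respect cup products.

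\begin{Thm} \label{thm: main}
Let $n\ge1$ and $s+t=r+1$.
\begin{enumerate}
\item \label{item: trace}
	There is a canonical morphism $\Tr\colon R^{r+1}\Psi\Lambda_{n}(r+1)\to\nu_{n}(r)$.
\item \label{item: finiteness}
	The complex $R\Psi\Lambda_{n}(s)$ belongs to $D_{0}(Y,\Lambda_{n})$,
	and its cohomology vanishes outside degrees $0,\dots,r+1$.
\item \label{item: duality}
	The cup product followed by $\Tr\colon R\Psi\Lambda_{n}(r+1)\to\nu_{n}(r)[-r-1]$
	induces an isomorphism
	\[
		\phi\colon R\Psi\Lambda_{n}(s)\isomto
		R\sheafhom_{\Lambda_{n}}\bigl(R\Psi\Lambda_{n}(t),\nu_{n}(r)\bigr)[-r-1].
	\]
\end{enumerate}
\end{Thm}

Since $s$ and $t$ may be interchanged, the pairing is perfect on both sides.
Shifting by $s$ gives Theorem \ref{thm: intro}.


\section{Symbols and the trace morphism}

For small $T$, put $M(T)=\Order(\hat{T})^{\times}\times\pi^{\Z}$.
For $x_{1},\dots,x_{q}\in M(T)$, the \emph{symbol}
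$\{x_{1},\dots,x_{q}\}\in H^{q}(\hat{T}_{K},\Lambda_{n}(q))$ is the cup product of their Kummer classes.
We use the same notation for its images under \eqref{eq: to hypercohomology}.
Symbols are multilinear and antisymmetric.
They satisfy the Steinberg relation $\{x,1-x\}=0$ by the projection formula,
since $1-x$ is a norm from the covering obtained by adjoining a $p^{n}$-th root of $x$.

Define $\dlog\colon M(T)\to\omega^{1}(T)$ by $\dlog(a\pi^{m})=\dlog\bar{a}+m\theta$.
For a tuple $u$ of elements of $M(T)$, write $\dlog u$ for the wedge product of their images.
If $a$ is a unit, then
\begin{equation} \label{eq: twisted d}
	d_{m}(\bar{a}\dlog u)=\bar{a}\dlog(a\pi^{m})\wedge\dlog u.
\end{equation}

Put $\cH^{q}=R^{q}\Psi\Lambda(q)$.
For $m\ge1$, let $U^{m}\cH^{q}$ be the subsheaf generated by the symbols $\{1-a\pi^{m},u\}$
with $a\in\Order(\hat{T})$ and $u\in M(T)^{q-1}$; it is zero for $q\le0$.
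Put $\gr^{m}=U^{m}/U^{m+1}$.
Let $e$ be the valuation of $p$ in $K$, and $e'=pe/(p-1)$.

\begin{Prop} \label{prop: BK} \mbox{}
\begin{enumerate}
\item \label{item: BK zero}
	The sheaf $R^{q}\Psi\Lambda_{n}(q)$ is generated by symbols.
	It has a morphism to $\nu_{n}(q)\oplus\nu_{n}(q-1)$ given, for units $x_{i}$, by
	\begin{align*}
		\{x_{1},\dots,x_{q}\}&\mapsto(\dlog[\bar{x}_{1}]\cdots\dlog[\bar{x}_{q}],\,0),\\
		\{x_{1},\dots,x_{q-1},\pi\}&\mapsto(0,\,\dlog[\bar{x}_{1}]\cdots\dlog[\bar{x}_{q-1}]).
	\end{align*}
	For $n=1$, this morphism is surjective with kernel $U^{1}\cH^{q}$.
\item
	For $0<m<e'$, the rule $\bar{a}\dlog u\mapsto\{1-a\pi^{m},u\}$ defines a surjection
	$\rho_{m}\colon\omega^{q-1}\onto\gr^{m}\cH^{q}$.
	If $p\mid m$, its kernel is $Z^{q-1}\oplus(Z^{q-2}\wedge\theta)$.
	If $p\nmid m$, its restriction to $\Omega^{q-1}$ is an isomorphism.
\item
	For $m\ge e'$, we have $U^{m}\cH^{q}=0$.
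\end{enumerate}
\end{Prop}

\begin{proof}
Completing $K$ does not change canonical liftings, so let $K$ be complete.
For the usual nearby cycles on the small \'etale site of the special fiber of
any smooth $\Order_{K}$-scheme,
these assertions are \cite[Theorem (1.4), Corollary (1.4.1)]{BK86}.
(There $\rho_{m}$ has the opposite sign, and $\pi$ occurs only as the last entry of a symbol.
Other symbols reduce to these by multilinearity, antisymmetry and $\{\pi,\pi\}=\{-1,\pi\}$.)
The assertions concern generators and relations,
so it suffices to verify them on the stalk at a geometric point $x$ of an object $T\in Y_{\RPS}$.

We may take $X=\Spec A$ and $T=\Spec\varinjlim R_{i}$,
where $R_{0}\to R_{1}\to\cdots$ are smooth $A/\pi A$-algebras.
Each $R_{i}$ lifts to a smooth $A$-algebra $A_{i}$ \cite[Tag 07M8]{Sta}.
The transition maps lift as well, after we inductively replace $A_{i+1}$ by
an \'etale $A_{i+1}$-algebra with the same reduction \cite[Tag 07M7]{Sta}.
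Let $B$ be the strict henselization of $A'=\varinjlim A_{i}$ at $x$.
It is the direct limit of the strict henselizations of the $A_{i}$.
\'Etale cohomology, units and de Rham--Witt forms commute with this limit,
so the assertions hold for the groups $H^{q}(B[1/p],\Lambda_{n}(q))$.

The ring $B$ is also the direct limit of the henselizations along $\pi$ of the rings $A''$,
where $\Spec A''$ runs over the affine \'etale neighborhoods of $x$ in $\Spec A'$.
Their special fibers $T''$ are cofinal among the \'etale neighborhoods of $x$ in $T$,
and the completion of $A''$ is $\Order(\hat{T}'')$.
The Fujiwara--Gabber theorem
(\cite[Expos\'e XX, \S 4.4]{ILO14}, \cite[Corollary 1.18]{BM21})
says that, for a flat $\Order_{K}$-algebra henselian along $\pi$,
the torsion \'etale cohomology of the generic fiber is unchanged by $\pi$-adic completion.
Hence $H^{q}(B[1/p],\Lambda_{n}(q))$ is the stalk of $R^{q}\Psi\Lambda_{n}(q)$ at $x$.
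Finally, units of $\Order(\hat{T}'')$ close enough to $1$ are $p^{n}$-th powers.
So entries from $\Order(\hat{T}'')$ may be replaced by $\pi$-adically close elements of $A''$
without changing the symbols or the forms in the statement.
\end{proof}

Define $\Tr$ to be the second component of the morphism in \eqref{item: BK zero} for $q=r+1$.
It kills symbols of units, so it does not depend on $\pi$.
This proves Theorem \ref{thm: main} \eqref{item: trace}, with the same trace as in \cite{KS19}.

For $n=1$, the morphism in \eqref{item: BK zero} sends every symbol $\{u\}$ to $\dlog u$.
We denote it by $\dlog$.
It is multiplicative, and $\Tr=\res\circ\dlog$.

\begin{Cor} \label{cor: graded}
There are exact sequences
\begin{gather*}
	0\to U^{1}\cH^{q}\to\cH^{q}\xrightarrow{\dlog}\omega_{\log}^{q}\to0,\\
	0\to U^{m+1}\cH^{q}\to U^{m}\cH^{q}\xrightarrow{\sigma_{m}}B_{m}^{q}\to0
	\qquad(0<m<e'),
\end{gather*}
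where $\sigma_{m}\{1-a\pi^{m},u\}=d_{m}(\bar{a}\dlog u)$.
In particular, $U^{1}\cH^{q}$ is split, and $\cH^{q}=0$ for $q>r+1$.
\end{Cor}

\begin{proof}
We must see that $\rho_{m}$ and $d_{m}$ have the same kernel on $\omega^{q-1}$.
This is clear if $p\mid m$.
Otherwise $\omega^{q-1}=\Omega^{q-1}\oplus d_{m}\Omega^{q-2}$.
Both maps are injective on the first summand and zero on the second;
for $\rho_{m}$, the vanishing follows from \eqref{eq: twisted d} and $\{1-a\pi^{m},a\pi^{m}\}=0$.
\end{proof}


\section{Mod $p$ case I: the trace of a product of symbols}

In this section and the next, $n=1$ and $K$ contains a primitive $p$-th root of unity $\zeta$.
We use $\zeta$ to trivialize the Tate twists, and put $\cE=R\Psi\Lambda$.
Its cohomology sheaves are the $\cH^{q}$.
By Corollary \ref{cor: graded}, the trace is a morphism $\cE\to\nu(r)[-r-1]$, so it induces maps
\[
	\Tr\colon H^{r+2}(T,\cE)\to H^{1}(T,\nu(r)).
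\]
The element $\lambda=\zeta-1$ has valuation $e/(p-1)$.
Hence $e'$ is an integer divisible by $p$,
and $c=\pi^{e'}/\lambda^{p}$ is the $p$-th power of a unit.
Fix integers $q,q'$ with $q+q'=r+2$.
All signs $\pm$ below depend only on $q$ and $r$.

\begin{Prop} \label{prop: formula}
Let $q,q',l,m\ge1$ with $l+m=e'$, and let $T$ be small.
Consider symbols
\[
	\alpha=\{1-a\pi^{l},u\}\in H^{q}(T,\cE),\qquad
	\beta=\{1-b\pi^{m},v\}\in H^{q'}(T,\cE),
\]
where $a\in\Order(\hat{T})^{\times}$ and $b\in\Order(\hat{T})$.
Then
\[
	\Tr(\alpha\cup\beta)
	=\pm\,\delta\res\bigl(\bar{c}\,\sigma_{l}(\alpha)\wedge\bar{b}\dlog v\bigr).
\]
\end{Prop}

\begin{proof}
Put $x=a\pi^{l}$, $y=b\pi^{m}$ and $w=1-xy$.
The elements $(1-x)/w$ and $x(1-y)/w$ of $M(T)$ have sum $1$.
Expanding their Steinberg relation and using $\{1-x,x\}=0$, we get
\[
	\{1-x,1-y\}=\{w,x'\},\qquad x'=\frac{x(1-y)}{(1-x)w}.
\]
So $\alpha\cup\beta=\pm\{w\}\cup\gamma$ with $\gamma=\{x',u,v\}\in H^{r+1}(T,\cE)$.
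As $x'/x\equiv1$ modulo $\pi$, the trace of $\gamma$ is
\[
	\eta=\res(\dlog x\wedge\dlog u\wedge\dlog v)\in\Gamma(T,\nu(r)).
\]

We have $w=1+\lambda^{p}h$ with $h=-cab$.
The polynomial $((1+\lambda z)^{p}-1)/\lambda^{p}$ in $z$ is monic
with roots $(\zeta^{i}-1)/\lambda\equiv i$, so it is integral and reduces to $z^{p}-z$.
Setting it equal to $h$ defines a finite \'etale $\Lambda$-torsor over $\hat{T}$,
with generator acting by $z\mapsto\zeta z+1$.
Its generic fiber is the Kummer torsor of $w$,
and its special fiber is the torsor $z^{p}-z=\bar{h}$.
Thus $\{w\}\in H^{1}(T,\cE)$ is the image of the class $\chi\in H^{1}(T,\Lambda)$
of the latter torsor under the unit $\Lambda\to\cE$.

Being a morphism in the derived category of $\Lambda$-modules,
the trace commutes up to sign with the action of $H^{\ast}(T,\Lambda)$.
Hence $\Tr(\alpha\cup\beta)=\pm\chi\cup\eta$.
Since $(1-C)(z^{p}\eta)=(z^{p}-z)\eta$,
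the map $z\mapsto z^{p}\eta$ sends the torsor $z^{p}-z=\bar{h}$
to the torsor $(1-C)\xi=\bar{h}\eta$, equivariantly for $\eta\colon\Lambda\to\nu(r)$.
Therefore $\chi\cup\eta=\pm\delta(\bar{h}\eta)$.
By \eqref{eq: twisted d}, this is the stated formula.
\end{proof}


\section{Mod $p$ case II: duality}

We now show that $\phi$ is an isomorphism in degree $q$, where it is a morphism
\[
	\phi^{q}\colon\cH^{q}\to\sheafext^{1-q'}(\cE,\nu(r)).
\]
Put $N=U^{1}\cH^{q'}$.

\begin{Prop} \label{prop: psi}
There is an exact sequence
\[
	0\to N^{\ast}\to\sheafext^{1-q'}(\cE,\nu(r))\to\omega_{\log}^{q}\to0
\]
such that $\phi^{q}$ followed by the surjection is $\pm\dlog$.
Hence $\phi^{q}$ restricts to a morphism $\psi\colon U^{1}\cH^{q}\to N^{\ast}$.
If $\alpha\in H^{q}(T,\cE)$ and $\beta\in H^{q'}(T,\cE)$
define sections of $U^{1}\cH^{q}$ and $N$, then
\begin{equation} \label{eq: evaluation}
	\langle\psi(\alpha),\beta\rangle=\pm\Tr(\alpha\cup\beta)
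	\quad\text{in }H^{1}(T,\nu(r)).
\end{equation}
\end{Prop}

\begin{proof}
By Corollary \ref{cor: graded} and \eqref{eq: omega duality}, for every integer $a$ we have
\[
	\sheafhom(\cH^{a},\nu(r))=\omega_{\log}^{r+1-a},\qquad
	\sheafext^{1}(\cH^{a},\nu(r))=(U^{1}\cH^{a})^{\ast},
\]
and the higher $\sheafext$ sheaves vanish.
So the triangle $\tau_{<q'}\cE\to\cE\to\tau_{\ge q'}\cE$ gives the universal coefficient sequence
\[
	0\to\sheafext^{1}(\cH^{q'},\nu(r))\to\sheafext^{1-q'}(\cE,\nu(r))
	\to\sheafhom(\cH^{q'-1},\nu(r))\to0.
\]
This is the stated sequence.
The composite of its surjection with $\phi^{q}$ corresponds, up to sign, to the pairing
$\cH^{q}\times\cH^{q'-1}\to\nu(r)$ given by
$\Tr(\alpha\cup\gamma)=\res(\dlog\alpha\wedge\dlog\gamma)$.
So it is $\pm\dlog$.

Now let $\alpha$ and $\beta$ be as stated.
The morphism $\phi(\alpha)\colon\cE\to\nu(r)[1-q']$ over $T$
sends $\beta$ to $\pm\Tr(\alpha\cup\beta)$.
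It is zero on $\cH^{q'-1}$, hence on $\tau_{<q'}\cE$,
as its target is a sheaf placed in degree $q'-1$.
So it factors through $\tau_{\ge q'}\cE$.
By construction, the restriction of this factorization to $N[-q']$ is $\pm\psi(\alpha)$.
The image of $\beta$ in $H^{q'}(T,\tau_{\ge q'}\cE)=\Gamma(T,\cH^{q'})$
is the section of $N$ that it defines, and \eqref{eq: evaluation} follows.
\end{proof}

\begin{Prop} \label{prop: mod p}
The morphism $\psi$ is an isomorphism.
Consequently, Theorem \ref{thm: main} \eqref{item: duality} holds when $n=1$ and $\zeta\in K$.
\end{Prop}

\begin{proof}
Both sides of $\psi$ vanish unless $q,q'\ge1$, so assume this.
Filter $N^{\ast}$ by
\[
	F^{l}=(N/U^{e'-l+1}\cH^{q'})^{\ast},\qquad
	N^{\ast}=F^{1}\supset\dots\supset F^{e'}=0.
\]
Let $l,m\ge1$ with $l+m=e'$.
By Corollary \ref{cor: graded} and Proposition \ref{prop: dual of B},
\[
	F^{l}/F^{l+1}=(\gr^{m}\cH^{q'})^{\ast}=(B_{m}^{q'})^{\ast}=B_{l}^{q}.
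\]
By the definition of these identifications,
the resulting surjection $\sigma'_{l}\colon F^{l}\onto B_{l}^{q}$ satisfies
\begin{equation} \label{eq: sigma prime}
	\bigl\langle f,\{1-b\pi^{m},v\}\bigr\rangle
	=\delta\res\bigl(\sigma'_{l}(f)\wedge\bar{b}\dlog v\bigr)
	\qquad(f\in F^{l}(T)).
\end{equation}
We claim that, for $1\le l<e'$,
\begin{equation} \label{eq: claim}
	\psi(U^{l}\cH^{q})\subset F^{l},
	\qquad
	\sigma'_{l}\circ\psi=\pm\bar{c}\,\sigma_{l}\ \text{ on }U^{l}\cH^{q}.
\end{equation}
The inclusion is trivial for $l=1$, and the equality for $l$ implies the inclusion for $l+1$.
So it is enough to deduce the equality from the inclusion.

The sheaf $U^{l}\cH^{q}$ is generated by the symbols $\alpha=\{1-a\pi^{l},u\}$ with $a$ a unit.
Indeed, locally $a$ or $a-1$ is a unit,
and $1-a\pi^{l}=(1-\pi^{l})(1-a'\pi^{l})$ with $a'=(a-1)/(1-\pi^{l})$.
Take such an $\alpha$ over a small $T$, and any $v\in M(T)^{q'-1}$.
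For an affine $T'\in Y_{\RPS}$ over $T$ and $b\in\Order(\hat{T}')$,
we can compute $\langle\psi(\alpha),\{1-b\pi^{m},v\}\rangle$ in two ways:
by \eqref{eq: sigma prime}, and by \eqref{eq: evaluation} and Proposition \ref{prop: formula}.
Subtracting, we find that
$\eta=\sigma'_{l}\psi(\alpha)\mp\bar{c}\,\sigma_{l}(\alpha)\in\omega^{q}(T)$ satisfies
\[
	\delta\bigl(\bar{b}\res(\eta\wedge\dlog v)\bigr)=0
	\quad\text{in }H^{1}(T',\nu(r)).
\]
Here $\bar{b}\in\Order(T')$ is arbitrary,
so $\eta\wedge\dlog v=0$ by Proposition \ref{prop: detection}.
The forms $\dlog v$ locally span $\omega^{q'-1}$, so $\eta=0$.
This proves \eqref{eq: claim}.

As $\bar{c}$ is a nonzero $p$-th power in $k$, multiplication by it is an automorphism of $B_{l}^{q}$.
Thus $\psi$ respects the finite filtrations and is bijective on graded pieces, so it is an isomorphism.
By Proposition \ref{prop: psi} and the five lemma, so is $\phi^{q}$, for every $q$.
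\end{proof}


\section{General case}

It remains to remove the assumptions $\zeta\in K$ and $n=1$,
and to prove Theorem \ref{thm: main} \eqref{item: finiteness}.

\begin{Prop} \label{prop: n equals one}
Theorem \ref{thm: main} holds for $n=1$.
\end{Prop}

\begin{proof}
Let $L=K(\zeta)$ and $\Delta=\Gal(L/K)$, a group of order prime to $p$.
A subscript $L$ will refer to $X\otimes_{\Order_{K}}\Order_{L}$.
The maps $g\colon U_{L}\to U$ and $f\colon Y_{L}\to Y$ of generic and special fibers are finite \'etale.
For small $T$, the canonical lifting of $T\times_{Y}Y_{L}$ is $\hat{T}\otimes_{\Order_{K}}\Order_{L}$.
Hence $R\Psi\circ g_{\ast}=f_{\ast}\circ R\Psi_{L}$,
and $R\Psi\Lambda(s)$ is the $\Delta$-invariant direct summand of $f_{\ast}R\Psi_{L}\Lambda(s)$,
compatibly with products.

In particular $R^{q}\Psi\Lambda(s)=P(\cH_{L}^{q})$, where
$P(F)=(f_{\ast}F\otimes\mu_{p}(L)^{\otimes(s-q)})^{\Delta}$.
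This vanishes for $q>r+1$.
The functor $P$ is exact on equivariant sheaves,
and takes equivariant locally free modules of finite rank to vector groups.
For $0<m<e'$, the module structure on $\gr^{m}\cH_{L}^{q}\cong B_{m}^{q}$
from the proof of Proposition \ref{prop: dual of B} is
$\bar{h}\cdot\{1-x,u\}=\{1-h^{p}x,u\}$, so it is equivariant.
The quotient $\cH_{L}^{q}/U^{1}\cH_{L}^{q}$ is an equivariant extension of $\nu(q-1)$ by $\nu(q)$,
and these have the equivariant resolutions \eqref{eq: Cartier}.
Hence $P(\cH_{L}^{q})\in D_{0}(Y,\Lambda)$, which proves \eqref{item: finiteness}.

Assertion \eqref{item: duality} is \'etale local on $Y$,
so we may replace $K$ by its maximal unramified extension in $L$.
Then $Y_{L}=Y$.
The trace $\Tr_{L}$ is $\Delta$-invariant, as it does not depend on the prime element.
It restricts to $[L:K]\Tr$ on the invariant summand, since $\pi$ has valuation $[L:K]$ in $L$.
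The pairing for $L$ is therefore $\Delta$-invariant,
and it is perfect by Proposition \ref{prop: mod p}.
So its restriction to the invariant summands is perfect,
and this restriction is the pairing for $K$ times the unit $[L:K]\in\Lambda^{\times}$.
\end{proof}

\begin{Prop}
Theorem \ref{thm: main} holds for every $n$.
\end{Prop}

\begin{proof}
The sheaf $\Lambda_{n}(s)$ is a successive extension of copies of $\Lambda(s)$,
so \eqref{item: finiteness} follows from Proposition \ref{prop: n equals one}.
For a bounded complex $F$ of $\Lambda_{n}$-modules on $U_{\Et}$,
evaluation and the trace define a morphism
\[
	\phi_{F}\colon R\Psi R\sheafhom_{\Lambda_{n}}(F,\Lambda_{n}(r+1))
	\to R\sheafhom_{\Lambda_{n}}(R\Psi F,\nu_{n}(r))[-r-1].
\]
This is a morphism of triangulated functors in $F$, and $\phi=\phi_{\Lambda_{n}(t)}$.
So it suffices to show that $\phi_{\Lambda(t)}$ is an isomorphism.

The periodic free resolution of $\Lambda$ over $\Lambda_{n}$, together with \eqref{eq: nu n}, gives
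\[
	R\sheafhom_{\Lambda_{n}}(\Lambda,\Lambda_{n})=\Lambda,\qquad
	R\sheafhom_{\Lambda_{n}}(\Lambda,\nu_{n}(r))=\nu(r),
\]
through the inclusions $\Lambda\into\Lambda_{n}$ and $\nu(r)\into\nu_{n}(r)$ induced by $p^{n-1}$.
By adjunction, the source of $\phi_{\Lambda(t)}$ is thus $R\Psi\Lambda(s)$,
and its target is $R\sheafhom_{\Lambda}(R\Psi\Lambda(t),\nu(r))[-r-1]$.
The two inclusions commute with the traces.
Indeed, this can be checked on $\cH^{r+1}$, which is generated by symbols,
and they send a symbol or a $\dlog$ form modulo $p$
to $p^{n-1}$ times the same symbol or form modulo $p^{n}$.
Hence $\phi_{\Lambda(t)}$ is the duality morphism for $n=1$,
which is an isomorphism by Proposition \ref{prop: n equals one}.
\end{proof}


\end{document}
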